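\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Dx}{\partial_x}
\newcommand{\Dy}{\partial_y}
\newcommand{\Dz}{\partial_z}
\newcommand{\Dw}{\partial_w}
\newcommand{\tx}{\theta_x}
\newcommand{\ty}{\theta_y}
\newcommand{\ff}[2]{{#1}^{\underline{#2}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\QED}{\quad Q.E.D.\par\medskip}
\newcommand{\Proof}{\noindent{\em Proof.}\ }
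\newcommand{\Remark}{\noindent{\em Remark.}\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf Differential Operators Preserving Modules of Polynomials:\\
The Structure Theorems by Euclidean Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Finkel and Kamran on the Lie
algebraic structure of the scalar and $2\times2$ matrix differential
operators preserving rectangular, triangular or staircase modules of
polynomials in two variables. All six theorems, with their bounds on the
degree, follow from one lemma, whose main step is a division with remainder.
The proof uses no dimension counts, no presentation of the enveloping
algebras and no algebraic geometry.
\end{abstract}

\section{Introduction}

When a Schr\"odinger operator preserves a known finite-dimensional space of
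functions, part of its spectrum can be found by linear algebra. The usual
source of such operators is a Lie algebra of first-order differential
operators with a finite-dimensional module, since every polynomial in the
generators preserves the module. In two complex variables these
{\em quasi-exactly solvable} algebras were classified in \cite{GKO91}. Three
maximal families, isomorphic to $\fsl_2\oplus\fsl_2$, $\fsl_3$ and
$\fgl_2\ltimes\CC^{r+1}$, act on spaces of polynomials whose exponents fill
a rectangle, a triangle and a staircase.

The converse problem is to decide whether an operator of order $k$ which
preserves the module is a polynomial of degree $k$ in the generators.
Turbiner solved it in one variable, \cite{Tu92}, and proposed to use the
Burnside Theorem in general, \cite{Tu94}. That theorem does not bound the
degree, and it does not apply to the staircase, which is reducible. Finkel
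and Kamran, \cite{FK}, settled the problem for the three modules and for
direct sums of two of them. In each case they list monomials in the
generators, check their independence and that of their leading terms, count
them, and compare the result with the dimension of the space of operators.
For the staircases this requires the evaluation of double sums involving
integer parts.

Two other approaches are close to ours. The direct method of Post and
Turbiner, \cite{PT95}, and of G\'omez-Ullate, Kamran and Milson,
\cite{GKM05}, \cite{GKM07}, splits an operator into homogeneous components
and counts the monomials which each must annihilate. It leads to bases built
from falling factorials of the Euler operator, given for simplices of any
dimension in \cite[Proposition~10]{GKM07}. (Generators for a pair of
simplices are given in \cite{BN}.) The geometric method rests on Musson's
description of the twisted differential operators on a toric variety by
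monomials in the homogeneous coordinates and their derivatives, \cite{Mu94};
see also \cite[Section~2.2]{FR}. B\"ogvad and K\"allstr\"om, \cite{BK},
connect this description with invariant spaces of polynomials. Using sheaves
of principal parts and an extension theorem, they write an operator as the
sum of a global operator and one which annihilates the module.

We borrow the homogeneous components and the counting of roots from the first
approach, and the homogeneous coordinates from the second, but we use no
theorem of either. A homogeneous operator is described by a polynomial
$g(i,j)$, which has to vanish at certain lattice points on certain lines. One
would like to conclude that the equations of these lines divide $g$. For a
staircase this is false, because the slanted lines contain too few lattice
points. Our observation is that one may divide all the same: the remainder
vanishes on the whole staircase, and the division does not raise the degree.
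This one step replaces both the enumerations of \cite{FK} and the geometry,
and it gives the bound on the degree at the same time. It applies to maps
between two different modules, so that the matrix case needs no further idea.

In Section~2 we write the generators in homogeneous coordinates. In Section~3
we prove the division lemma and deduce the scalar structure theorems, which
are Theorems~3.4, 3.6 and~3.10 of \cite{FK}. Section~4 contains the matrix
ones, which are Theorems~4.3, 4.5 and~4.6 there. The dimension formulas of
\cite{FK} and the identification of the abstract superalgebras are not
needed, and we do not discuss them.

\section{Quasi-exactly solvable Lie algebras in homogeneous coordinates}

We write $\NN=\{0,1,\dots\}$, $\tx=x\Dx$, $\ty=y\Dy$, $t_\pm=\max(\pm t,0)$
and $\ff te=t(t-1)\cdots(t-e+1)$. Each of our modules $\cN$ is spanned by the
monomials $x^iy^j$ with exponents in
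$$
\La=\{(i,j)\in\NN^2\;|\;i+rj\leq p,\ j\leq q\}\,,
$$
for some $r,p,q\in\NN$. We identify every monomial $x^iy^j$, whether or not
it lies in $\cN$, with
\begin{equation}\label{hom}
x^i\,y^j\,z^{p-i-rj}\,w^{q-j}\,,
\end{equation}
where {\em the variable $w$ is omitted unless $r=0$}.

The variables and the derivatives $\Dx,\Dy,\Dz,\Dw$ will be called
{\em letters}, and their products {\em words}. A letter takes the
monomials~\eqref{hom} to multiples of monomials of the same form, with
shifted values of $p$ and $q$. In terms of $x$ and $y$, the letters $z$ and
$w$ act as the identity, while $\Dz$ and $\Dw$ act as $p-\tx-r\ty$ and
$q-\ty$, with the current values of $p$ and $q$. Once the initial values are
fixed, a word with $e$ derivatives is thus a differential operator of order
$e$ in $x$ and $y$. An identity between words holds on all of $\CC[x,y]$, and
is therefore an identity between differential operators.

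The three modules and the generators of their Lie algebras, numbered as in
\cite{FK}, are the following.

\begin{itemize}
\item[i)] The rectangular module $\cR_{n,m}$ has $(r,p,q)=(0,n,m)$. The
generators of $\fsl_2\oplus\fsl_2$ are
\begin{alignat*}{3}
J^+&=x(\tx-n)=-x\Dz\,,\qquad&J^-&=\Dx=z\Dx\,,\qquad&J^0&=\tx-\tfrac n2\,,\\
K^+&=y(\ty-m)=-y\Dw\,,\qquad&K^-&=\Dy=w\Dy\,,\qquad&K^0&=\ty-\tfrac m2\,.
\end{alignat*}
\item[ii)] The triangular module $\cT_n$ has $(r,p,q)=(1,n,n)$. The
generators of $\fsl_3$ are
\begin{gather*}
J^1=-x\Dz\,,\quad J^2=-y\Dz\,,\quad J^3=y\Dx\,,\quad J^4=z\Dx\,,\\
J^5=z\Dy\,,\quad J^6=x\Dy\,,\quad J^7=\tx-\tfrac n3\,,\quad
J^8=\ty-\tfrac n3\,.
\end{gather*}
\item[iii)] The staircase module $\cS^r_{p,q}$ has $r\geq2$. The generators
of $\fgl_2\ltimes\CC^{r+1}$ are
\begin{gather*}
J^1=z\Dx\,,\quad J^2=-x\Dz\,,\quad J^3=\tx-\tfrac p2\,,\quad J^4=\ty\,,\\
J^{5+\al}=x^\al z^{r-\al}\Dy\,,\qquad 0\leq\al\leq r\,.
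\end{gather*}
\end{itemize}
In every case $\tx$ and $\ty$ are generators up to additive constants.

\section{Scalar differential operators preserving a module of polynomials}

We consider operators $T=\sum f_{st}(x,y)\,\Dx^s\Dy^t$ of finite order, with
smooth coefficients on an open subset of $\CC^2$ or $\RR^2$. The
{\em reduced part} of $T$ is the sum of the terms with $(s,t)\in\La$, and $T$
is {\em reduced} if it has no other terms. We begin with a standard fact,
cf.\ \cite[Lemmas~3.2 and~3.3]{FK}.

\begin{lemma}\label{red}
Two operators agree on $\cN$ if and only if they have the same reduced part.
A reduced operator which maps $\cN$ into $\CC[x,y]$ has polynomial
coefficients.
\end{lemma}
\Proof For $(i,j)\in\La$ we have
$$
T(x^iy^j)=\sum_{s\leq i,\;t\leq j}\ff is\,\ff jt\,x^{i-s}y^{j-t}f_{st}\,.
$$
Only pairs $(s,t)\in\La$ occur, and $f_{ij}$ is multiplied by the constant
$i!\,j!$. By induction on $i+j$, these equations determine the $f_{ij}$, and
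give polynomials when their left-hand sides are polynomials.\QED

Thus the reduced operators preserving $\cN$ form a complement to the
annihilator of $\cN$ among all operators preserving $\cN$. This is the
distinguished complement of \cite{FK}, and the projection onto it takes an
operator to its reduced part.

The term $x^{s+a}y^{t+b}\Dx^s\Dy^t$ is said to have {\em bidegree} $(a,b)$
and {\em $y$-degree} $b$. Collecting the terms of equal bidegree in an
operator with polynomial coefficients gives its {\em homogeneous components}.

Let $\cN'$ be a second module with the same $r$ and with parameters $p',q'$.
If an operator of bidegree $(a,b)$ is regarded as passing from the parameters
$p,q$ to $p',q'$, it changes the exponents in~\eqref{hom} by $a,b,c,d$, where
$$
c=p'-p-a-rb\,,\qquad d=q'-q-b\,.
$$
We put $d=0$ when $w$ is absent. The shortest word which makes these changes
is
$$
M_{ab}=x^{a_+}y^{b_+}z^{c_+}w^{d_+}\,
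\Dx^{a_-}\Dy^{b_-}\Dz^{c_-}\Dw^{d_-}\,.
$$
No variable occurs in it together with its own derivative, so {\em the
letters of $M_{ab}$ commute}. It sends $x^iy^j$ to $AB\,x^{i+a}y^{j+b}$,
where
$$
A=\ff i{a_-}\,\ff{(p-i-rj)}{c_-}\,,\qquad
B=\ff j{b_-}\,\ff{(q-j)}{d_-}\,.
$$
For a polynomial $h\ne0$, the operator $M_{ab}\,h(\tx,\ty)$ acts in the same
way with $ABh$ in place of $AB$, and its order is the total degree of $ABh$.

\begin{lemma}\label{div}
Let $T$ be a reduced operator of order at most $k$ which maps $\cN$ into
$\cN'$. Then $T$ is the reduced part of an operator
$$
\hat T=\sum_{(a,b)}M_{ab}\,h_{ab}(\tx,\ty)\,,
$$
where $(a,b)$ runs over the bidegrees occurring in $T$, the $h_{ab}$ are
polynomials, and each summand has order at most $k$. For rectangles and
triangles, and for staircases with $k\leq\min(q,p/r)$, the summands are the
homogeneous components of $T$, so that $T=\hat T$.
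\end{lemma}
\Proof By Lemma~\ref{red}, $T$ has polynomial coefficients. Its homogeneous
components send a given monomial to multiples of distinct monomials, so each
of them maps $\cN$ into $\cN'$. We may therefore assume that
$T=\sum\gamma_{st}\,x^{s+a}y^{t+b}\Dx^s\Dy^t\neq0$ and that its order is $k$.
Then
$$
T(x^iy^j)=g(i,j)\,x^{i+a}y^{j+b}\,,\qquad
g=\sum\gamma_{st}\,\ff is\,\ff jt\,,\qquad \deg g\leq k\,.
$$
At a point of $\La$ the exponents in~\eqref{hom} are nonnegative, and $AB$
vanishes exactly when one of them becomes negative on adding $(a,b,c,d)$. In
that case $x^{i+a}y^{j+b}\notin\cN'$. Hence
\begin{equation}\label{zeros}
g=0\quad\text{at every point of $\La$ at which}\quad AB=0\,.
\end{equation}

Suppose first that $r=0$, so that $A=A(i)$ and $B=B(j)$. By Lemma~\ref{red}
there is a point of $\La$ with $g\neq0$, and at this point
$a_-\leq i\leq p-c_-$ and $b_-\leq j\leq q-d_-$. So the roots of $A$ and $B$
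are simple, and lie in $\{0,\dots,p\}$ and $\{0,\dots,q\}$ respectively. If
$B(j_0)=0$, then $g(\cdot,j_0)$ has $p+1$ zeros by~\eqref{zeros}, and its
degree is at most $p$ because $T$ is reduced. Thus $B$ divides $g$, and by
symmetry so does $A$. We obtain $g=ABh$, that is, $T=M_{ab}\,h(\tx,\ty)$.

Now let $r\geq1$. Then $B=\ff j{b_-}$ divides $g$, since $t\geq b_-$ in every
term of $T$. The polynomial $A$ has total degree $e=a_-+c_-$ and contains
$i^e$ with coefficient $\pm1$. Dividing $g/B$ by $A$ with respect to $i$, we
get polynomials $h$ and $R$ with
\begin{equation}\label{euclid}
g=ABh+R\,,\qquad \deg_iR<e\,,\qquad \deg(ABh)\leq k\,.
\end{equation}
The last bound holds because each step of the long division subtracts a
multiple of $A$ of the same total degree as the term which it cancels.

We claim that $R$ vanishes on $\La$. A row of $\La$ consists of the points
$i=0,\dots,\ell$, where $j$ is fixed and $\ell=p-rj$. The factor $A$ vanishes
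at its first $a_-$ and its last $c_-$ points, and so does $R$,
by~\eqref{zeros}. Either these points exhaust the row, or they are $e$
distinct zeros of the polynomial $R(\cdot,j)$, whose degree is less than $e$.
In both cases $R$ vanishes on the row.

It follows that $T$ and $M_{ab}\,h(\tx,\ty)$ agree on $\cN$, so the first is
the reduced part of the second. If $k\leq\min(q,p/r)$, every operator of
order at most $k$ is reduced, and the two are equal. For $\cT_n$ this
condition reads $k\leq n$, and holds because $T$ is reduced.\QED

To prove the structure theorems it only remains to group the commuting
letters of $M_{ab}$ into generators. In the rest of this section $\cN'=\cN$.

\subsection{The rectangular module $\cR_{n,m}$}

\begin{thm}\label{R}
A reduced operator preserving $\cR_{n,m}$, of order at most $k$ in $x$ and at
most $l$ in $y$, is a polynomial of degree at most $k$ in $J^\pm,J^0$ and at
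most $l$ in $K^\pm,K^0$.
\end{thm}
\Proof Here $c=-a$ and $d=-b$, so $M_{ab}=\pm(J^\ep)^{|a|}(K^\eta)^{|b|}$,
where $\ep$ and $\eta$ are the signs of $a$ and $b$. The homogeneous
components inherit both bounds on the order. Hence $h_{ab}$ has degree at
most $k-|a|$ in $\tx$ and at most $l-|b|$ in $\ty$.\QED

\subsection{The triangular module $\cT_n$}

\begin{thm}\label{T}
An operator of order at most $k\leq n$ preserving $\cT_n$ is a polynomial of
degree at most $k$ in $J^1,\dots,J^8$.
\end{thm}
\Proof The operator is reduced, so Lemma~\ref{div} applies. Since $a+b+c=0$,
the word $M_{ab}$ has as many variables as derivatives. Pair them in any way.
Up to sign, each pair is one of $J^1,\dots,J^6$.\QED

\Remark In \cite{FK}, these two theorems are stated as the surjectivity of
maps defined on sums of symmetric powers of the Lie algebras. This is
equivalent, because a product of generators differs from its symmetrization
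by a combination of shorter products.

\subsection{The staircase module $\cS^r_{p,q}$}

No generator has positive $y$-degree. We must therefore restrict ourselves to
operators of {\em nonpositive $y$-degree}, meaning that $b\leq0$ in every
homogeneous component.

\begin{thm}\label{S}
Let $T$ be a reduced operator of order at most $k$ and nonpositive $y$-degree
which preserves $\cS^r_{p,q}$. Then $T$ is the reduced part of a polynomial
of degree at most $k$ in $J^1,\dots,J^{5+r}$. If $k\leq\min(q,p/r)$, it is
equal to this polynomial.
\end{thm}
\Proof For $b\leq0$ the only variables in $M_{ab}$ are $x$ and $z$, and their
number is
\begin{equation}\label{count}
a_++c_+=a_-+c_-+r\,b_-+(p'-p)\,.
\end{equation}
Since $p'=p$, we can give one variable to each $\Dx$ and each $\Dz$, and $r$
variables to each $\Dy$. Up to sign, the groups so formed are $J^1$, $J^2$
and the $J^{5+\al}$. Now apply Lemma~\ref{div}.\QED

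As an example, take $r=p=2$, $q=1$ and the operator
$T=x^2(x^2\Dx^2-2x\Dx-2y\Dy+2)$ considered in \cite{FK}. The
division~\eqref{euclid} reads
$$
i^2-3i-2j+2=(2-i-2j)(1-i-2j)-4j(i+j-1)\,.
$$
The remainder is not zero, but it vanishes at the four points of $\La$. Thus
$T$ is the reduced part of $(J^2)^2$.\medskip

\Remark The condition for equality is written $k\leq q$ in \cite{FK}, where
it is understood that the row $j=q$ is not empty, that is, $rq\leq p$. The
two conditions then coincide. Some such convention is necessary. For $r=2$
and $p=q=1$, the reduced first-order operator $x(\tx-1)$ preserves the
module. In homogeneous coordinates it sends $x^{-1}y$ to $-2yz^{-1}$, whereas
no polynomial in the generators can create a negative power of $z$.

\section{Matrix differential operators preserving a module of polynomials}

A $2\times2$ matrix operator $T=(T_{\mu\nu})$ preserves $\cN_1\oplus\cN_2$
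when each $T_{\mu\nu}$ maps $\cN_\nu$ into $\cN_\mu$. Reduced parts are taken
entry by entry, that of $T_{\mu\nu}$ with respect to $\cN_\nu$. Let
$E_{\mu\nu}$ be the matrix units. By Lemma~\ref{div}, with $\cN=\cN_\nu$ and
$\cN'=\cN_\mu$, it suffices in each of the following theorems to express the
operators
\begin{equation}\label{entry}
M_{ab}E_{\mu\nu}\,\tx^s\,\ty^t
\end{equation}
of order at most $k$ in the required form.

For a scalar generator $J$, we denote by $\bJ$ the diagonal matrix formed by
its versions for $\cN_1$ and $\cN_2$. To the right of $E_{\mu\nu}$, it acts
as the version for $\cN_\nu$. The odd generators below are those of
\cite{FK}. To recover the form given there, replace $z$ and $w$ by $1$ and
use Section~2. For instance, starting from the parameters of $\cR_{n,m}$,
$$
\Dx^\al(-\Dz)^{\De-\al}=\prod_{u=1}^{\De-\al}(\tx-n+\De-u)\;\Dx^\al\,.
$$

\subsection{The rectangular module $\cR_{n-\De,m}\oplus\cR_{n,m-\Ga}$}

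For $0\leq\al\leq\De$ and $0\leq\be\leq\Ga$, the odd generators are
$$
Q^-_{\al\be}=x^\al z^{\De-\al}\,\Dy^\be(-\Dw)^{\Ga-\be}E_{21}\,,\qquad
Q^+_{\al\be}=\Dx^\al(-\Dz)^{\De-\al}\,y^\be w^{\Ga-\be}E_{12}\,.
$$
Put $\sigma_3=\diag(1,-1)$, and consider the monomials
$$
X\,(\bJ^\ep)^i(\bJ^0)^s(\bK^\eta)^j(\bK^0)^t\,,\qquad
X\in\{1,\sigma_3,Q^\pm_{\al\be}\}\,,\quad \ep,\eta\in\{+,-\}\,.
$$
When $X=Q^\pm_{\al\be}$, we require $s=0$ and $\ep=\mp$ if $\al\geq1$, and we
require $t=0$ and $\eta=\pm$ if $\be\geq1$. We call the resulting monomials
{\em admissible}. They are the ones listed in \cite[Lemma~4.2]{FK}.

\begin{thm}
A reduced operator of order at most $k$ preserving
$\cR_{n-\De,m}\oplus\cR_{n,m-\Ga}$ is a linear combination of admissible
monomials of order at most $k$.
\end{thm}
\Proof The diagonal entries are treated as in Theorem~\ref{R}, since
$E_{11}$ and $E_{22}$ are $\frac12(1\pm\sigma_3)$. The other two entries are
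exchanged by the symmetry $(x,z)\leftrightarrow(y,w)$, so we consider the
entry $(2,1)$.

Here $a+c=\De$ and $b+d=-\Ga$. Thus $M_{ab}$ has $\De$ surplus variables
$x,z$ and $\Ga$ surplus derivatives $\Dy,\Dw$. Collect these into a factor
$Q^-_{\al\be}$ and pair the remaining letters. As no variable occurs together
with its own derivative, $J^+$ and $J^-$ do not both appear, nor do $K^+$ and
$K^-$. For the same reason $\al\geq1$ excludes $J^-$, and $\be\geq1$ excludes
$K^+$. Hence $M_{ab}E_{21}$ is admissible, up to sign.

It remains to multiply on the right by $\tx$ and $\ty$, one factor at a time.
Let $W$ be admissible, with $X=Q^-_{\al\be}$. If $\al=0$, let $W'$ be
obtained by raising $s$ by one, and otherwise by replacing $(\al,i)$ with
$(\al-1,i+1)$. Define $W''$ in the same way using $\be$, $t$ and $j$. Both
monomials are admissible, and
$$
W'=W(\tx+\text{const})\,,\qquad W''=W(\ty+\text{const})\,.
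$$
This is clear for $\al=0$ and $\be=0$ respectively. In the other cases it
follows from
$$
z\,\Dz^{i+1}=\Dz^i\,(z\Dz-i)\,,\qquad \Dw\,w^{j+1}=w^j\,(w\Dw+j+1)\,,
$$
since $z\Dz=n-\De-\tx$ and $w\Dw=m-\ty$. So $W\tx$ and $W\ty$ are
combinations of admissible monomials whose order exceeds that of $W$ by at
most one.\QED

\subsection{The triangular module $\cT_{n-\De}\oplus\cT_n$}

For $\al+\be\leq\De$, the odd generators are
$$
Q^-_{\al\be}=x^\al y^\be z^{\De-\al-\be}E_{21}\,,\qquad
Q^+_{\al\be}=\Dx^\al\Dy^\be(-\Dz)^{\De-\al-\be}E_{12}\,.
$$
Consider the monomials $X(\bJ^1)^{l_1}\cdots(\bJ^8)^{l_8}$, where $X$ is
$E_{11}$, $E_{22}$ or one of the $Q^\pm_{\al\be}$. The {\em type} of such a
monomial is the position of its nonzero entry. Its order is $\sum l_u$,
increased by $\De$ for the type $(1,2)$. We call it {\em shortest} if it
minimizes $\sum l_u$ among the monomials of its type and bidegree. (In
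\cite{FK} these are called monomials of maximal length.)

\begin{thm}
Choose in any way one shortest monomial $W$ of each type and bidegree. A
reduced operator of order at most $k$ preserving $\cT_{n-\De}\oplus\cT_n$ is
a linear combination of the monomials $W(\bJ^7)^s(\bJ^8)^t$ of order at
most $k$.
\end{thm}
\Proof By~\eqref{entry}, it is enough to show that $W=\pm M_{ab}E_{\mu\nu}$
when $W$ has type $(\mu,\nu)$ and bidegree $(a,b)$. The sum $a+b+c$ is $0$ on
the diagonal, $\De$ for the type $(2,1)$ and $-\De$ for the type $(1,2)$.
Collecting the surplus letters into $X$ and pairing the others, we see that
$M_{ab}E_{\mu\nu}$ is, up to sign, a monomial of this type and bidegree.

Now $W$ contains neither $\bJ^7$ nor $\bJ^8$, which could be deleted. Up to
sign, its entry is therefore a word which changes the exponents by $a,b,c$.
Such a word contains all the letters of $M_{ab}$, and any further letters come
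in pairs consisting of a variable and its derivative. These would raise the
order, so there are none. Since the letters of $M_{ab}$ commute, the claim
follows.\QED

\subsection{The staircase module $\cS^r_{p-1,q}\oplus\cS^r_{p,q}$}

The even generators of the Lie superalgebra are $\bJ^1,\dots,\bJ^{5+r}$ and
$Z=\frac12\diag(p+1,p)$. The odd ones are
\begin{gather*}
Q^-_0=zE_{21}\,,\quad Q^-_1=xE_{21}\,,\quad Q^+_0=-\Dz E_{12}\,,\quad
Q^+_1=\Dx E_{12}\,,\\
Q^+_{2+\al}=x^\al z^{r-1-\al}\Dy E_{12}\,,\qquad 0\leq\al\leq r-1\,.
\end{gather*}

\begin{thm}
Let $T$ be a reduced operator of order at most $k$ and nonpositive $y$-degree
which preserves $\cS^r_{p-1,q}\oplus\cS^r_{p,q}$. Then $T$ is the reduced
part of a polynomial of degree at most $k+1$ in the generators. If
$k\leq\min(q,(p-1)/r)$, it is equal to this polynomial.
\end{thm}
\Proof Group the letters of $M_{ab}$ as in Theorem~\ref{S},
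using~\eqref{count}. On the diagonal we need one more factor, namely
$E_{11}=2Z-p$ or $E_{22}=p+1-2Z$. In the entry $(2,1)$ we have $p'-p=1$, so
one variable is left over, and it gives a factor $Q^-_0$ or $Q^-_1$. In the
entry $(1,2)$ we have $p'-p=-1$, so there is at least one derivative. We give
it one variable fewer than before, and obtain one of the $Q^+$ up to sign. In
each case we place the special factor on the left. Every other factor has
order one, so~\eqref{entry} is a polynomial of degree at most $k+1$ in the
generators.\QED

\Remark If the row $j=q$ is nonempty in both summands, the condition for
equality is $k\leq q$, as in \cite{FK}. The operator $x(\tx-1)E_{11}$, with
$r=p=2$ and $q=1$, shows as before that this convention is needed.

\begin{thebibliography}{99}

\bibitem{BK} R. B\"ogvad and R. K\"allstr\"om, {\em Geometric interplay
between function subspaces and their rings of differential operators},
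arXiv:math/0403409.

\bibitem{BN} Y. Brihaye and J. Nuyts, {\em The hidden symmetry algebras of a
class of quasi-exactly solvable multi dimensional operators},
arXiv:q-alg/9701016.

\bibitem{FR} G. Felder and C. A. Rossi, {\em Differential operators on toric
varieties and Fourier transform}, arXiv:0705.1709.

\bibitem{FK} F. Finkel and N. Kamran, {\em The Lie algebraic structure of
differential operators admitting invariant spaces of polynomials},
arXiv:q-alg/9612027.

\bibitem{GKM05} D. G\'omez-Ullate, N. Kamran and R. Milson, {\em Quasi-exact
solvability and the direct approach to invariant subspaces},
arXiv:nlin/0401030.

\bibitem{GKM07} D. G\'omez-Ullate, N. Kamran and R. Milson, {\em Structure
theorems for linear and non-linear differential operators admitting invariant
polynomial subspaces}, arXiv:nlin/0604070.

\bibitem{GKO91} A. Gonz\'alez-L\'opez, N. Kamran and P. J. Olver,
{\em Quasi-exactly solvable Lie algebras of differential operators in two
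complex variables}, J. Phys. A {\bf 24} (1991), 3995--4008.

\bibitem{Mu94} I. M. Musson, {\em Differential operators on toric varieties},
J. Pure Appl. Algebra {\bf 95} (1994), 303--315.

\bibitem{PT95} G. Post and A. Turbiner, {\em Classification of linear
differential operators with an invariant subspace of monomials}, Russian
J. Math. Phys. {\bf 3} (1995), 113--122.

\bibitem{Tu92} A. Turbiner, {\em Lie algebras and polynomials in one
variable}, J. Phys. A {\bf 25} (1992), L1087--L1093.

\bibitem{Tu94} A. Turbiner, {\em Lie algebras and linear operators with
invariant subspaces}, Contemp. Math. {\bf 160} (1994), 263--310.

\end{thebibliography}

\end{document}
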